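\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{nota}[teo]{Remark}
\newtheorem{ej}[teo]{Example}
\newtheorem{hip}[teo]{Hypothesis}
\newtheorem{notacion}[teo]{Notation}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Leap}{Leaps}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
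\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\B}{\mathcal B}
\newcommand{\Ph}{\widehat P}

\title{On integrability in the sense of Hasse--Schmidt\\ over complete local rings and over regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a derivation of a complete noetherian local ring which is $m$-integrable for every $m$ is integrable, with no hypothesis on the base ring, the residue field or the characteristic. We show that this fails for excellent henselian regular local rings, which answers a question of Narv\'aez Macarro. We also answer a question of Fern\'andez-Lebr\'on and Narv\'aez Macarro: a regular local ring can have non-integrable derivations over a coefficient field. In fact, every set of powers of $p$ is the set of leaps of an excellent regular local ring of dimension two.

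\smallskip
Keywords: Hasse--Schmidt derivation, Integrability, Leap, Complete local ring, Excellent ring.

MSC 2020: 13N15, 13F40, 13J10.
\end{abstract}

\begin{center} INTRODUCTION \end{center}

Consider a commutative algebra $A$ over a commutative ring $k$. A Hasse--Schmidt derivation of $A$ of length $m\le\infty$ is a series $D=\Id+D_1\mu+D_2\mu^2+\cdots$ of $k$-linear endomorphisms of $A$ which is multiplicative modulo $\mu^{m+1}$. The derivations that occur as $D_1$ are called {\em $m$-integrable}, or just {\em integrable} if $m=\infty$. They form a chain of $A$-modules
$$
\Der_k(A)=\IDer_k(A;1)\supseteq\IDer_k(A;2)\supseteq\cdots\supseteq\IDer^f_k(A):=\bigcap_{m<\infty}\IDer_k(A;m)\supseteq\IDer_k(A;\infty)=:\IDer_k(A).
$$
An integer $m>1$ is a {\em leap} of $A$ if $\IDer_k(A;m-1)\ne\IDer_k(A;m)$. Since the work of Matsumura \cite{Ma1}, integrable derivations have served as a well-behaved substitute for derivations outside characteristic zero.

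Tirado Hern\'andez proved that in characteristic $p$ every leap is a power of $p$ (\cite{Ti1}), and that for finitely generated algebras the modules $\IDer_k(A;m)$, $m<\infty$, commute with polynomial and separable base change (\cite{Ti2}). After partial results (see \cite{BT}), Miyamoto proved that an algebra essentially of finite type over an algebraically closed field has finitely many leaps and satisfies $\IDer^f_k(A)=\IDer_k(A)$ (\cite{Mi}). This equality was also known for Artin algebras (see \cite{BR}, where it is traced back to Gerstenhaber). Beyond finite type, two basic questions have remained open.
\begin{enumerate}
\item Is a derivation which is $m$-integrable for all $m$ always integrable? If not, under which hypotheses does this hold for complete local rings? See \cite[\S3.6]{Na1} and \cite[\S2.3]{Na2}.
\item Is there a regular local ring $R$ with a quasi-coefficient field $k$ such that $\Der_k(R)\neq\IDer_k(R)$? This was raised in \cite[Remark 3.16]{FN} and again in \cite{Ti3}, where it is shown that such a ring cannot have a $p$-basis over $k$.
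\end{enumerate}

In this paper we answer both questions. For complete local rings, no hypothesis is needed.

\begin{main}\label{A}
Let $k$ be any ring and $A$ a complete noetherian local $k$-algebra. Every Hasse--Schmidt derivation of $A$ over $k$ which is $m$-integrable for all finite $m$ is integrable. In particular, $\IDer_k^f(A)=\IDer_k(A)$. Moreover, all the modules $\IDer_k(A;m)$, $m\le\infty$, are closed under pointwise limits.
\end{main}

This covers arbitrary field extensions and rings of mixed characteristic. In this generality there can be infinitely many leaps, so the method of \cite{Mi} is not available. We use linear compactness instead. The difficulty is that $\IDer_k(A;m)$ is defined by non-linear equations, and it is not clear that it is closed.

Completeness cannot be replaced by excellence and henselianity, even for regular rings.

\begin{main}\label{B}
Let $k$ be a field of characteristic $p>0$ with $[k:k^p]=\infty$.
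\begin{enumerate}
\item For every set $\Sigma\subseteq\{p^\tau\ |\ \tau\ge1\}$, finite or infinite, there is an excellent henselian regular local ring $R$ of dimension $2$, with coefficient field $k$, whose set of leaps is $\Sigma$.
\item There is an excellent henselian regular local ring $R$ of dimension $4$, with coefficient field $k$, such that $\IDer_k^f(R)\ne\IDer_k(R)$.
\end{enumerate}
Both phenomena also occur for excellent henselian discrete valuation rings whose residue field is finitely generated over $k$.
\end{main}

Hence the theorem of \cite{Ti1} is the only restriction on the leaps of an excellent regular local ring, and neither conclusion of \cite{Mi} extends to these rings. We also find exactly the fields over which the second question has an excellent example.

\begin{main}\label{C}
Let $k$ be a field of characteristic $p>0$. There is a discrete valuation ring $V$ with coefficient field $k$ such that $\Der_k(V)\ne0$ and $\IDer_k(V)=0$. An excellent regular local ring $R$ with quasi-coefficient field $k$ and $\Der_k(R)\ne\IDer_k(R)$ exists if and only if $[k:k^p]=\infty$.
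\end{main}

The paper has three sections. In section 1 we fix the notation and study the obstruction to extending a Hasse--Schmidt derivation of an arbitrary $\Z_{(p)}$-algebra. In section 2 we prove an open mapping theorem for this obstruction and deduce Theorem \ref{A}. In section 3 we construct excellent regular local rings with a prescribed group of Hasse--Schmidt derivations and deduce Theorems \ref{B} and \ref{C}.

\begin{center}
All rings are commutative, except for rings of operators.
\end{center}

\section{Hasse--Schmidt derivations}

In this section $k$ is a ring and $A$ a $k$-algebra. We refer to \cite[\S27]{Ma} and \cite[\S1]{Ti2} for the basic facts. We write $A[|\mu|]_m=A[|\mu|]/\langle\mu^{m+1}\rangle$, with $\mu^\infty=0$.

\begin{Def}
A {\em Hasse--Schmidt derivation} (HS-derivation) of $A$ over $k$ of length $m\le\infty$ is a series $D=\sum_iD_i\mu^i\in\End_k(A)[|\mu|]_m$ with $D_0=\Id$ such that
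$$
\varphi_D:A\longrightarrow A[|\mu|]_m,\qquad \varphi_D(a)=\sum_iD_i(a)\mu^i,
$$
is a ring homomorphism. These series form a group $\HS_k(A;m)$ under composition. A HS-derivation is {\em $m$-integrable} if it is a truncation of an element of $\HS_k(A;m)$, which is then called an {\em $m$-integral} of it. We identify $\HS_k(A;1)$ with $\Der_k(A)$, and we denote the set of leaps by $\Leap_k(A)$.
\end{Def}

For any series $D=\sum D_i\mu^i$ with $D_0=\Id$, we let $\ell(D)$ be the least $i\geq1$ with $D_i\ne0$, and we put
$$
c\bullet D=\sum c^iD_i\mu^i\quad(c\in A),\qquad\qquad D[n]=\sum D_i\mu^{ni}\quad (n\ge1).
$$
Both operations preserve HS-derivations. More precisely, if $T\in\HS_k(A;\lfloor m/n\rfloor)$, then $T[n]$ is a well-defined element of $\HS_k(A;m)$. By the Leibniz rule, the components of a HS-derivation satisfy
\begin{equation}\label{cont}
D_i(I^r)\subseteq I^{r-i}\qquad\text{for every ideal }I\subseteq A\text{ and every } r\ge i.
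\end{equation}

\subsection{Obstructions}

\begin{Def}
For an integer $m\ge1$, let $G_m$ be the group of series $D\in\End_k(A)[|\mu|]_m$ whose truncation to length $m-1$ is a HS-derivation. The last component $D_m$ is an arbitrary $k$-linear map. Put $C=\Hom_k(A\otimes_kA,A)$. The {\em obstruction} of $D\in G_m$ is the element $\ob(D)\in C$ defined by
$$
D(ab)-D(a)D(b)=\ob(D)(a,b)\,\mu^m .
$$
We write $\Ob_m=\ob(G_m)$.
\end{Def}

If $D,E\in G_m$, viewed as operators on $A[|\mu|]_m$, then
\begin{equation}\label{add}
DE(ab)=D\big(E(a)E(b)+\ob(E)(a,b)\mu^m\big)=DE(a)\,DE(b)+\big(\ob(D)+\ob(E)\big)(a,b)\,\mu^m.
\end{equation}
This gives the first part of the next lemma. The other two are immediate from the definition.

\begin{lem}\label{obs}
\begin{enumerate}
\item[(a)] The map $\ob:G_m\to C$ is a group homomorphism with kernel $\HS_k(A;m)$.
\item[(b)] $\ob(c\bullet D)=c^m\ob(D)$. So $\Ob_m$ is stable under multiplication by $m$-th powers.
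\item[(c)] If $m=dn$ and $T\in G_d$, then $T[n]\in G_m$ and $\ob(T[n])=\ob(T)$. So $\Ob_d\subseteq\Ob_m$.
\end{enumerate}
\end{lem}

Narv\'aez Macarro and Tirado Hern\'andez \cite{NT} factor a HS-derivation in several variables into HS-derivations in one variable. We need a version of this which keeps track of the obstruction. For $\alpha\in\N^2$ we put $|\alpha|=\alpha_1+\alpha_2$ and $\mathbf s^\alpha=s^{\alpha_1}t^{\alpha_2}$. We call $\alpha$ {\em primitive} if $\gcd(\alpha_1,\alpha_2)=1$.

\begin{lem}\label{rays}
Let $E\in\End_k(A)[s,t]/\langle s,t\rangle^{m+1}$ have constant term $\Id$, and suppose that
$$
E(ab)-E(a)E(b)=\sum_{|\alpha|=m}o_\alpha(a,b)\,\mathbf s^\alpha\qquad\text{for all }a,b\in A.
$$
Fix an ordering of the primitive vectors $\beta$ with $|\beta|\le m$. Then $E=\prod_\beta E^\beta(\mathbf s^\beta)$, where each $E^\beta(\mu)$ is a series of length $\lfloor m/|\beta|\rfloor$ such that:
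\begin{itemize}
\item if $|\beta|$ does not divide $m$, then $E^\beta$ is a HS-derivation;
\item if $m=d|\beta|$, then $E^\beta\in G_d$ and $\ob(E^\beta)=o_{d\beta}$.
\end{itemize}
\end{lem}

\begin{proof}
Each $\alpha\ne0$ is uniquely of the form $j\beta$ with $\beta$ primitive. The coefficient of $\mathbf s^\alpha$ in the product is $E^\beta_j$ plus an expression in coefficients of smaller total degree. So there are unique series $E^\beta$ with constant term $\Id$ whose product is $E$.

Let us call $F(ab)-F(a)F(b)$ the defect of a series $F$. Suppose that the defects of all the factors vanish in degrees $<n$, where $n\le m$. This holds for $n=1$. By the computation (\ref{add}), the defect of $E$ in degree $n$ is the sum of the defects of the factors in degree $n$. The defect of $E^\beta(\mathbf s^\beta)$ involves only powers of $\mathbf s^\beta$, so different factors contribute to different monomials. If $n<m$, it follows that all these defects vanish in degree $n$. For $n=m$ we obtain the two assertions.
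\end{proof}

\subsection{Algebras over $\Z_{(p)}$}

In characteristic $p$, part (a) of the next proposition is due to Miyamoto for algebras essentially of finite type (see \cite[\S2]{Mi}), and part (b) goes back to \cite[Th. 3.14]{Ti1}. We need them for arbitrary algebras, also in mixed characteristic, so we give a proof.

\begin{prop}\label{Zp}
Let $p$ be a prime such that every integer prime to $p$ is invertible in $A$, and let $m\geq 1$ be an integer.
\begin{enumerate}
\item[(a)] $\Ob_m=\Ob_q$, where $q\geq 1$ is the largest power of $p$ dividing $m$.
\item[(b)] If $D\in\HS_k(A;m)$, $1\le n\le m$ and $\ell(D)\ge n$, then $D_n\in\IDer_k(A;\lfloor m/n\rfloor)$.
\item[(c)] Let $m\ge2$ and let $g\ge1$ be the largest power of $p$ which divides $m$ and is smaller than $m$. Then
$$\{\ob(D)\ |\ D\in G_m,\ D_1=0\}=\Ob_g.$$
\end{enumerate}
\end{prop}

\begin{proof}
(a) We may assume that $m>q$. Let $D\in G_m$ and apply Lemma \ref{rays} to $E=D(s+t)$, for which $o_\alpha=\binom m{\alpha_1}\ob(D)$. Taking $\alpha=(q,m-q)$, we get $c\ob(D)\in\Ob_q$ with $c=\binom mq$. By Lucas' theorem $c$ is prime to $p$. Since $c^{-1}=c^{q-1}(c^{-1})^q$, Lemma \ref{obs} gives $\ob(D)\in\Ob_q$.

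\medskip
(b) We begin with the following statement.

\smallskip
{\bf Claim.} {\it Let $D\in\HS_k(A;m)$ and let $i$ be the least index prime to $p$ with $D_i\neq0$. Then $D_i\in\IDer_k(A;\lfloor m/i\rfloor)$.}

\smallskip
Apply Lemma \ref{rays} to $E=D(s+t)\circ D(t)^{-1}$. All the $o_\alpha$ vanish, so all the $E^\beta$ are HS-derivations. As $E\equiv\Id$ modulo $s$, the factor with $\beta=(0,1)$ is trivial. Comparing the terms of degree one in $s$, we obtain
$$
D'(t)\circ D(t)^{-1}\equiv\sum_{j=1}^mE_1^{(1,j-1)}\,t^{j-1}\mod t^m,
$$
where $D'$ is the derivative of the series $D$. In degrees $<i$, the series $D$ and $D^{-1}$ involve only powers of $t^p$. So the coefficient of $t^{i-1}$ on the left is $iD_i$. Thus $iD_i$ is the first component of $E^{(1,i-1)}\in\HS_k(A;\lfloor m/i\rfloor)$, and the claim follows.

\smallskip
Now we prove (b) by induction on $n$. If $p\nmid n$, it follows from the claim. Suppose that $p\mid n$. If there is an index $i$ as in the claim, then $i>n$. We choose an $\lfloor m/i\rfloor$-integral $T$ of $D_i$ and replace $D$ by $D\circ T[i]^{-1}$. This kills $D_i$ and does not change the previous components. After finitely many steps we have $D=T[p]$ for some $T\in\HS_k(A;\lfloor m/p\rfloor)$ with $\ell(T)\ge n/p$ and $T_{n/p}=D_n$. The induction hypothesis applies to $T$.

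\medskip
(c) The inclusion $\supseteq$ is Lemma \ref{obs}(c). For the other one, we show by decreasing induction on $n\in\{2,\dots,m\}$ that $\ob(D)\in\Ob_g$ whenever $D\in G_m$ and $\ell(D)\ge n$. If $n=m$, then $D=T[m]$ with $T\in G_1$, and $\Ob_1\subseteq\Ob_g$.

Let $n<m$. By (b), applied to the truncation of $D$, there is $T\in\HS_k(A;\lfloor(m-1)/n\rfloor)$ with $T_1=D_n$. If $n\nmid m$, then $T[n]\in\HS_k(A;m)$. If $m=dn$, we regard $T$ as an element of $G_d$ with $T_d=0$. Then $\ob(T[n])\in\Ob_d$, and $\Ob_d\subseteq\Ob_g$ by (a), because $d$ is a proper divisor of $m$. In both cases $\ob(T[n])\in\Ob_g$, and the induction hypothesis applies to $D\circ T[n]^{-1}$.
\end{proof}

\section{Complete local rings}

In this section $k$ is any ring and $(A,\m)$ is a complete noetherian local $k$-algebra. Being local, $A$ satisfies the hypothesis of Proposition \ref{Zp} for some prime $p$, which we fix.

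\subsection{Linear compactness}

For a set $X$, we give $A^X$ the product of the $\m$-adic topologies. The modules $\End_k(A)\subseteq A^A$ and $C\subseteq A^{A\times A}$ are closed, and we give them the induced topologies.

\begin{lem}\label{lc}
Let $M$ be a closed submodule of $A^X$.
\begin{enumerate}
\item[(a)] A family of cosets of closed submodules of $M$ has a common point if each finite subfamily has one.
\item[(b)] Let $(M_\lambda)$ be a family of closed submodules of $M$, directed downwards, and let $V$ be an open submodule of $M$. Then $M_\lambda\subseteq V+\bigcap_\nu M_\nu$ for some $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) says that $M$ is linearly compact. This holds because $A$ is an inverse limit of modules of finite length, and linear compactness passes to products and to closed submodules (\cite{Ze}).

Part (b) is a form of Chevalley's lemma. Since $M/V$ has finite length, among the images of the $M_\nu$ in $M/V$ there is a smallest one, say that of $M_\lambda$. For $x\in M_\lambda$, the sets $(x+V)\cap M_\nu$ are non-empty cosets of closed submodules. By (a) they have a common point, so $x\in V+\bigcap_\nu M_\nu$.
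\end{proof}

\begin{notacion}
For a finite set $S\subseteq A$ and an integer $r\ge m$, we put
$$
U_{S,r}=\{D\in G_m\ |\ D_i(a)\in\m^{r-i}\text{ for all }a\in S,\ 1\le i\le m\}.
$$
We call these sets the {\em basic subsets} of $G_m$. They are directed downwards.
\end{notacion}

\begin{lem}\label{basic}
Basic subsets are stable under composition. For every open submodule $W\subseteq C$ there is a basic subset $U\subseteq G_m$ with $\ob(U)\subseteq W$.
\end{lem}

\begin{proof}
For $D,E\in U_{S,r}$ and $a\in S$ we have $(D\circ E)_n(a)=D_n(a)+\sum_{i<n}D_i(E_{n-i}(a))$, which lies in $\m^{r-n}$ by (\ref{cont}). If $S'=S\cup\{ab\ |\ a,b\in S\}$ and $D\in U_{S',r+m}$, then $\ob(D)$ maps $S\times S$ into $\m^r$.
\end{proof}

\subsection{The modules of $m$-integrable derivations are closed}

Only the first assertion of the next theorem is used later. The other three are needed for the induction.

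\begin{teo}\label{closed}
The following properties hold for every integer $m\ge1$.
\begin{enumerate}
\item[(i)] $\IDer_k(A;m)$ is closed in $\End_k(A)$.
\item[(ii)] $\Ob_m$ is closed in $C$.
\item[(iii)] For each basic subset $U\subseteq G_m$, the set $\{D_1\ |\ D\in U\cap\HS_k(A;m)\}$ is a neighborhood of $0$ in $\IDer_k(A;m)$.
\item[(iv)] For each basic subset $U\subseteq G_m$, the set $\ob(U)$ is a neighborhood of $0$ in $\Ob_m$.
\end{enumerate}
\end{teo}

\begin{proof}
We argue by induction on $m$. Put
$$
M=\{D_1\ |\ D\in G_m\},\qquad N=\{\ob(E)\ |\ E\in G_m,\ E_1=0\}.
$$
If $m=1$, then $M=\End_k(A)$ and $N=0$. If $m\ge2$, then $M=\IDer_k(A;m-1)$, and $N=\Ob_g$ with $g<m$ as in Proposition \ref{Zp}(c). In both cases $M$ is a closed submodule of $\End_k(A)$, and $N$ is a closed subgroup of $C$ which is stable under multiplication by $m$-th powers. Moreover, for each basic subset $U\subseteq G_m$,
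\begin{align}
&\{D_1\ |\ D\in U\}\text{ is a neighborhood of $0$ in }M,\label{open1}\\
&\{\ob(E)\ |\ E\in U,\ E_1=0\}\text{ is a neighborhood of $0$ in }N.\label{open2}
\end{align}
This is clear for $m=1$. For $m\ge2$, (\ref{open1}) follows from (iii) for $m-1$ by adding the component $D_m=0$, and (\ref{open2}) follows from (iv) for $g$ by taking $E=T[m/g]$.

By Lemma \ref{obs}, there is a well-defined additive map
$$
\theta:M\longrightarrow C/N,\qquad\theta(D_1)=\ob(D)+N,
$$
and it satisfies $\theta(c\delta)=c^m\theta(\delta)$ for $c\in A$. Its image is $\Ob_m/N$. Its kernel is $\IDer_k(A;m)$, because if $\ob(D)=-\ob(E)$ with $E_1=0$, then $D\circ E$ is an $m$-integral of $D_1$.

For an open submodule $W\subseteq C$, let $M_W=\theta^{-1}((W+N)/N)$. Although $\theta$ is not linear, $M_W$ is an $A$-submodule of $M$, since $W+N$ is stable under multiplication by $m$-th powers. It is open by (\ref{open1}) and Lemma \ref{basic}, hence also closed. As $N$ is closed, we have $\bigcap_W(W+N)=N$, and therefore
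\begin{equation}\label{inter}
\bigcap_WM_W=\IDer_k(A;m).
\end{equation}
This proves (i).

To prove (ii), let $h$ lie in the closure of $\Ob_m$. For each $W$, the set of $\delta\in M$ with $\theta(\delta)\equiv h$ modulo $W+N$ is a non-empty coset of $M_W$. By Lemma \ref{lc}(a), these cosets have a common element $D_1$, with $D\in G_m$. Then $h-\ob(D)\in N$, so $h\in\Ob_m$.

Now fix a basic subset $U$. Using (\ref{open2}), Lemma \ref{basic} and (\ref{open1}), we choose successively:
\begin{itemize}
\item an open submodule $W\subseteq C$ with $W\cap N\subseteq\{\ob(E)\ |\ E\in U,\ E_1=0\}$;
\item a basic subset $U'\subseteq U$ with $\ob(U')\subseteq W$;
\item an open submodule $V\subseteq M$ with $V\subseteq\{D_1\ |\ D\in U'\}$.
\end{itemize}

Let $\delta\in V\cap\IDer_k(A;m)$ and write $\delta=D_1$ with $D\in U'$. Then $\ob(D)\in W\cap N$, so $-\ob(D)=\ob(E)$ for some $E\in U$ with $E_1=0$. Hence $D\circ E\in U$ is an $m$-integral of $\delta$. This proves (iii).

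By (\ref{inter}) and Lemma \ref{lc}(b), there is an open submodule $W'\subseteq W$ with $M_{W'}\subseteq V+\ker\theta$. Let $h\in\Ob_m\cap W'$. Then $h+N=\theta(\delta)$ for some $\delta\in M_{W'}$, and so we may take $\delta\in V$. Write $\delta=D_1$ with $D\in U'$. The element $h-\ob(D)$ lies in $W\cap N$, so it equals $\ob(E)$ for some $E\in U$. Hence $h=\ob(D\circ E)\in\ob(U)$. This proves (iv).
\end{proof}

\subsection{From finite to infinite integrability}

\begin{proof}[Proof of Theorem \ref{A}]
Let $D\in\HS_k(A;n)$ be $m$-integrable for all finite $m$. For $m>n$, consider the non-empty set
$$
X_m=\{E_{n+1}\ |\ E\text{ is an $m$-integral of }D\}\subseteq\End_k(A).
$$
Fix an $m$-integral $E$. The other ones are the products $E\circ F$ with $F\in\HS_k(A;m)$ and $\ell(F)\ge n+1$, and we have $(E\circ F)_{n+1}=E_{n+1}+F_{n+1}$. By Proposition \ref{Zp}(b), $F_{n+1}$ belongs to $\IDer_k(A;\lfloor m/(n+1)\rfloor)$. Every element of this module occurs, as we see by taking $F=T[n+1]$. Therefore $X_m$ is a coset of $\IDer_k(A;\lfloor m/(n+1)\rfloor)$, which is closed by Theorem \ref{closed}.

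The sets $X_m$ decrease with $m$. By Lemma \ref{lc}(a), they have a common element $D_{n+1}$. Then $D+D_{n+1}\mu^{n+1}$ is a HS-derivation of length $n+1$ which is again $m$-integrable for all finite $m$. Repeating the argument, we obtain an $\infty$-integral of $D$.

In particular, $\IDer_k(A)$ is the intersection of the closed modules $\IDer_k(A;m)$, $m<\infty$, so it is closed too.
\end{proof}

\begin{cor}
If $A$ is a field extension of a field $k$, or more generally an artinian local algebra over any ring $k$, then $\IDer_k^f(A)=\IDer_k(A)$.
\end{cor}

The same argument shows that a formal deformation of $A$ which is trivial to every finite order is trivial.

\begin{cor}
Let $(B_m)_{m\ge0}$ be a system of $k[|\mu|]_m$-algebras with $B_0=A$ and $B_m/\mu^mB_m=B_{m-1}$. Suppose that for each $m$ there is a $k[|\mu|]_m$-algebra isomorphism $A[|\mu|]_m\to B_m$ which is the identity modulo $\mu$. Then these isomorphisms can be chosen compatibly.
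\end{cor}

\begin{proof}
The group $\HS_k(A;m)$ acts simply transitively on the isomorphisms of level $m$. Consider an isomorphism of level $n$ which lifts to every finite level, such as the one of level $0$. Its liftings to level $n+1$ form a torsor under $\Der_k(A)$. As above, those which lift to level $m$ form a coset of $\IDer_k(A;\lfloor m/(n+1)\rfloor)$. So one of them lifts to every finite level, and we continue by induction on $n$.
\end{proof}

\begin{ej}
Let $k=\F_p(t_1,t_2,\dots)$ and $A=k(u_1,u_2,\dots)$ with $u_i^{p^i}=t_i$. A $k$-derivation $\delta$ of $A$ is $m$-integrable if and only if $\delta(u_i)=0$ whenever $p^i\le m$. So every power of $p$ is a leap of the field $A$, and Theorem \ref{A} cannot be deduced from a finiteness theorem for leaps.
\end{ej}

\section{Regular local rings}

In this section $k$ is a field of characteristic $p>0$. We first build excellent regular local rings whose HS-derivations satisfy prescribed equations, and then we choose the equations. The rings are intersections of a field with a power series ring, in the tradition of F.~K.~Schmidt, Nagata and Rotthaus. The flatness argument that makes them noetherian follows the method of \cite{HRW}.

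\subsection{Excellent rings with prescribed Hasse--Schmidt derivations}

\begin{notacion}
Let $P=k[x,y_1,\dots,y_n]$ and $Q=P[1/x]$. We fix a prime $\p=\langle x,y_1,\dots,y_s\rangle$ with $0\le s\le n$, and we denote by
$$\Ph=k(y_{s+1},\dots,y_n)[|x,y_1,\dots,y_s|]$$
the completion of $P_\p$. It contains $k[y][|x|]$, where $y=(y_1,\dots,y_n)$.

Let $\B$ be a $p$-basis of $k$ over $\F_p$, and let $\partial_b$, $b\in\B$, be the derivations of $k$ dual to it. Each element of $k$ is killed by all but finitely many $\partial_b$. We extend $\partial_b$ to a derivation of $\Ph$ which kills $x$ and $y$, and then to $\Frac\Ph$.
\end{notacion}

By (\ref{cont}), HS-derivations are continuous and extend uniquely to completions. They also extend uniquely to localizations. In particular, giving $D\in\HS_k(\Ph;m)$ is the same as giving arbitrary elements $D_i(x),D_i(y_j)\in\Ph$ for $1\le i\le m$.

\begin{Def}
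A {\em Frobenius series} is a sequence $f=(f_i)_{i\ge0}$ in $Q$ such that $f_i-f_{i-1}\in k[Q^{p^i}]$ for all $i\ge1$. An element of $Q$ is regarded as a constant sequence.

Let $D\in\HS_k(\Ph;m)$ with $m$ finite. If $p^i>m$, then $\varphi_D$ fixes every element of $k[Q^{p^i}]$. So
$$\Delta_D(f):=\varphi_D(f_i)-f_i$$
does not depend on $i$, provided that $p^i>m$. We say that $D$ {\em preserves} $f$ if $\Delta_D(f)=0$. A HS-derivation of infinite length preserves $f$ if all its finite truncations do.
\end{Def}

The sequence $(f_i)$ need not converge. In the main examples below, the orders of its poles along $x=0$ can be unbounded.

\begin{hip}\label{hyp}
We are given Frobenius series $f^1,\dots,f^r$ and an infinite subset $\B'\subseteq\B$ such that $\partial_b(f^j_i)=0$ for all $b\in\B'$ and all $i,j$.
\end{hip}

\begin{teo}\label{constr}
Under Hypothesis \ref{hyp}, there is an excellent henselian regular local ring $R$, with $P_\p\subseteq R\subseteq\Ph$ and with completion $\Ph$, which has the following properties.
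\begin{enumerate}
\item[(a)] For every $m\le\infty$, the group $\HS_k(R;m)$ consists of the restrictions of those $D\in\HS_k(\Ph;m)$ which preserve $f^1,\dots,f^r$ and satisfy $D_i(x),D_i(y_j)\in R$ for all $i,j$.
\item[(b)] If $d_0,d_1,\dots$ are distinct elements of $\B\setminus\B'$, then $\sum_id_ix^i\notin R$.
\end{enumerate}
\end{teo}

\begin{proof}
Choose pairwise distinct elements $a_{ji},c_{ji}\in\B'$, for $1\le j\le r$ and $i\ge1$. Choose positive integers $e_1<e_2<\cdots$ such that $p^i\mid e_i$ and $x^{e_i}f_i^j\in x^iP$ for all $j$. We define elements of $k[y][|x|]$ by
$$
z_j=\sum_{i\ge1}x^{e_i}\big(a_{ji}f^j_i+c_{ji}\big),\qquad\qquad\sigma_j=\sum_{i\ge1}a_{ji}x^{e_i},
$$
and we put $K=k(x,y,z_1,\dots,z_r)$. Note that
\begin{equation}\label{jac}
\partial_{c_{ji}}(z_j)=x^{e_i},\qquad\qquad\partial_{c_{ji}}(z_l)=0\quad\text{for }l\ne j.
\end{equation}

\smallskip
{\bf Claim 1.} {\it The homomorphism $S=Q[Z_1,\dots,Z_r]\to\Ph[1/x]$ given by $Z_j\mapsto z_j$ is regular.}

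\smallskip
Let $T$ be the local ring of $\Ph[1/x]$ at a prime, and let $\kappa$ be its residue field. The module $\Omega_{S/\F_p}$ is free on the $db$ with $b\in\B$, $dx$, the $dy_l$ and the $dZ_j$. Consider a finite $\kappa$-linear relation among their images in $\Omega_{T/\F_p}\otimes\kappa$. For each $j$, choose $i$ such that $dc_{ji}$ does not occur in it, and apply $\partial_{c_{ji}}$. By (\ref{jac}), the coefficient of $dZ_j$ is zero. Applying the $\partial_b$ and the partial derivatives in $x$ and $y$, we see that the other coefficients are zero too. So $\Omega_{S/\F_p}\otimes\kappa\to\Omega_{T/\F_p}\otimes\kappa$ is injective.

The regular local ring $T$ is formally smooth over $\F_p$ for the topology of its maximal ideal. By the differential criterion, the injectivity above implies that it is formally smooth over the corresponding local ring of $S$. Hence it is flat over that ring, with geometrically regular closed fiber (\cite[Th. 28.6, 28.7 and 28.9]{Ma}). This proves the claim.

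In particular the homomorphism is injective, and we identify $S$ with its image. Let $B=S\cap\Ph$, and let $R_0$ be the localization of $B$ at the contraction of the maximal ideal of $\Ph$.

\medskip
{\bf Claim 2.} {\it $R_0$ is an excellent regular local ring with completion $\Ph$ and fraction field $K$.}

\smallskip
We have $B[1/x]=S$ and $xB=B\cap x\Ph$. Since $S\subseteq k[y][|x|][1/x]$, we have $P\subseteq B\subseteq k[y][|x|]$, and so $B/xB=k[y]$. Thus $x$ is a non-zero-divisor in $B$ and in $\Ph$, and both maps
$$B/xB\longrightarrow\Ph/x\Ph,\qquad\qquad B[1/x]\longrightarrow\Ph[1/x]$$
are regular: the first is the completion of a polynomial ring at a prime, and the second is the map of Claim 1.

It follows that $\Ph$ is flat over $B$. Indeed, flatness of the first map gives $\mathrm{Tor}^B_i(M,\Ph)=0$ for $i\ge1$ whenever $M$ is an $x$-power torsion module. If $M$ has no $x$-torsion, we use flatness of the second map and the exact sequence $0\to M\to M[1/x]\to M[1/x]/M\to0$. Any module is an extension of modules of these two kinds.

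So $R_0\to\Ph$ is faithfully flat, and $R_0$ is noetherian and regular. Its maximal ideal is generated by $\p$ and its residue field is that of $\Ph$, so its completion is $\Ph$. Each of its formal fibers is a fiber of one of the two maps above, hence is geometrically regular. Therefore $R_0$ is excellent (\cite[7.8.3]{EGA}).

\medskip
We let $R\subseteq\Ph$ be the henselization of $R_0$. It is an excellent regular local ring with completion $\Ph$ (\cite[18.7.6]{EGA}). Its fraction field $K'$ is separable algebraic over $K$, and $R=K'\cap\Ph$ by faithful flatness.

\medskip
{\bf Claim 3.} {\it Let $h=\sum_id_ix^{n_i}$, where the $n_i$ are strictly increasing and the $d_i$ are distinct elements of $\B$, none of which is one of the $c_{jl}$. Then $h\notin K'$.}

\smallskip
Otherwise $h$ is separable algebraic over $K_1=k_1(x,y,z_1,\dots,z_r)$ for some finitely generated subfield $k_1\subseteq k$. Choose $i$ so large that $\partial_{d_i}$ and $\partial_{c_{1i}},\dots,\partial_{c_{ri}}$ vanish on $k_1$. By (\ref{jac}), the derivation
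$$
\partial_{d_i}-x^{-e_i}\sum_{j=1}^r\partial_{d_i}(z_j)\,\partial_{c_{ji}}
$$
vanishes on $K_1$, hence at $h$. But its value at $h$ is $x^{n_i}$, a contradiction.

\medskip
Claim 3 proves (b), and it shows that $\sigma_j\notin K'$. It remains to prove (a), and for this we may assume that $m$ is finite. Every HS-derivation of $R$ extends to $\Ph$. So we take $D\in\HS_k(\Ph;m)$ with all $D_i(x),D_i(y_j)$ in $R$, and we have to decide when $D$ maps $R$ into itself.

We have $\varphi_D(Q)\subseteq K'[|\mu|]_m$, so $\Delta_D(f^j)\in K'[|\mu|]_m$. By continuity, $\varphi_D(z_j)-z_j$ can be computed term by term. If $p^i>m$, then $\varphi_D$ fixes $x^{e_i}$, and the $i$-th term contributes $a_{ji}x^{e_i}\Delta_D(f^j)$. Each of the finitely many other terms contributes an element of $K'[|\mu|]_m$. Hence
$$
\varphi_D(z_j)-\sigma_j\,\Delta_D(f^j)\in K'[|\mu|]_m .
$$
As $\sigma_j\notin K'$, we conclude that $\varphi_D(z_j)\in K'[|\mu|]_m$ if and only if $D$ preserves $f^j$. Since $z_j\in R$, the condition in (a) is necessary.

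Conversely, suppose that $D$ preserves all the $f^j$. Then $\varphi_D(K)\subseteq K'[|\mu|]_m$. Let $\alpha\in K'$ have minimal polynomial $F$ over $K$. As $F$ is separable, $\varphi_D(\alpha)$ is the only root of $\varphi_D(F)$ which is congruent to $\alpha$ modulo $\mu$, and by Hensel's lemma this root lies in $K'[|\mu|]_m$. So each $D_i$ maps both $K'$ and $\Ph$ into themselves, and hence also $R=K'\cap\Ph$.
\end{proof}

\subsection{Prescribing the leaps}

From now on, until the end of the proof of Theorem \ref{B}, we assume that $[k:k^p]=\infty$. We fix an infinite subset $\B'\subseteq\B$ with infinite complement. We also fix pairwise distinct elements $b_q$ ($q=p,p^2,\dots$) and $d_i$ ($i\ge0$) of $\B\setminus\B'$. The letter $y$ now denotes a single variable of $P$, different from $x$.

The next lemma turns the preservation of a Frobenius series into a list of integrality conditions.

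\begin{lem}\label{absorb}
Let $\Sigma\subseteq\{p^\tau\ |\ \tau\ge1\}$, and let $h_q\in Q$, $q\in\Sigma$, be elements which do not involve $y$. Suppose that one of the series in Theorem \ref{constr} is $f=(f_i)$ with
$$
f_i=y+\sum_{q\in\Sigma,\ q\le p^i}b_qh_q^q .
$$
Let $m\le\infty$, and prescribe values $D_i(v)\in R$, $1\le i\le m$, for all the variables $v\neq y$. There is a unique $D\in\HS_k(\Ph;m)$ with these values which preserves $f$, and it satisfies $D_1(y)=0$. All the $D_i(y)$ belong to $R$ if and only if
$$
D_i(h_q)\in R\qquad\text{for all }q\in\Sigma\text{ and all }i\ge1\text{ with }iq\le m.
$$
\end{lem}

\begin{proof}
The elements $D_i(h_q)\in R[1/x]$ are determined by the prescribed values. The HS-derivation $D$ preserves $f$ if and only if
$$
D_l(y)=-\sum_{q\in\Sigma,\ q\mid l}b_q\,D_{l/q}(h_q)^q\qquad\text{for all }1\le l\le m.
$$
This gives existence, uniqueness, the equality $D_1(y)=0$ and the sufficiency of the condition. Conversely, suppose that $D_l(y)\in R$. Applying $\partial_{b_q}$ to the formula, we get $D_{l/q}(h_q)^q\in\Ph$. Since $\Ph$ is normal, $D_{l/q}(h_q)\in\Ph\cap R[1/x]=R$.
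\end{proof}

\begin{teo}\label{leaps}
Let $\Sigma\subseteq\{p^\tau\ |\ \tau\ge1\}$. There is an excellent henselian regular local $k$-algebra $R$, whose completion is $k[|x,y|]$ or $k(y)[|x|]$ as we wish, such that $\Der_k(R)=R\,\partial_x$ and
$$
\IDer_k(R;m)=\bigcap_{q\in\Sigma,\ q\le m}x^{q+2}R\,\partial_x\qquad\text{for all }m\le\infty,
$$
where the empty intersection is $R\,\partial_x$. In particular, $\Leap_k(R)=\Sigma$.
\end{teo}

\begin{proof}
Take $P=k[x,y]$, and $\p=\langle x,y\rangle$ or $\p=\langle x\rangle$. Let $R$ be the ring given by Theorem \ref{constr} for the single series of Lemma \ref{absorb} with $h_q=x^{-q-1}$. For $m=1$, these two results give $\Der_k(R)=R\,\partial_x$.

Let $a\in R$. If $D$ is an $m$-integral of $a\partial_x$, then $D_1(h_q)=-x^{-q-2}a$ belongs to $R$ for all $q\in\Sigma$ with $q\le m$. Conversely, suppose that $a\in x^{q+2}R$ for all these $q$, and prescribe $\varphi_D(x)=x+a\mu$. For these $q$ and for $i\ge1$ we have
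$$
D_i(h_q)=\binom{-q-1}{i}x^{-q-1-i}a^i\in R,
$$
because $i(q+2)\ge q+1+i$. By Lemma \ref{absorb} and Theorem \ref{constr}(a), we obtain an $m$-integral of $a\partial_x$.
\end{proof}

\subsection{A derivation which is integrable to every finite length but not integrable}

\begin{teo}\label{fint}
There is an excellent henselian regular local $k$-algebra $R$, whose completion is $k[|x,y,u,w|]$ or $k(y,u,w)[|x|]$ as we wish, such that $\partial_u\in\IDer_k^f(R)$ and $\partial_u\notin\IDer_k(R)$.
\end{teo}

\begin{proof}
Take $P=k[x,y,u,w]$, and $\p=\langle x,y,u,w\rangle$ or $\p=\langle x\rangle$. For $j\ge1$ put
$$
s_j=\sum_{i<j}d_ix^i,\qquad\qquad h_{p^j}=x^{-j}\,(w+s_ju^p).
$$
Let $R$ be the ring given by Theorem \ref{constr} for two series: the constant series $x$, and the series of Lemma \ref{absorb} for these $h_q$, with $\Sigma=\{p^\tau\ |\ \tau\geq 1\}$.

For an integer $m\ge1$, we prescribe
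$$
\varphi_D(x)=x,\qquad\varphi_D(u)=u+\mu,\qquad\varphi_D(w)=w-s_m\mu^p .
$$
Then $\varphi_D(h_{p^j})-h_{p^j}=x^{-j}(s_j-s_m)\mu^p$. This has coefficients in $R$ when $j\le m$, and in particular when $p^j\le m$. By Lemma \ref{absorb} and Theorem \ref{constr}(a), we obtain $D\in\HS_k(R;m)$ with $D_1=\partial_u$. Hence $\partial_u\in\IDer^f_k(R)$.

Suppose that $\partial_u$ has an $\infty$-integral $D\in\HS_k(R;\infty)$. Then $\varphi_D(x)=x$ and $D_p(u^p)=D_1(u)^p=1$. By Lemma \ref{absorb},
$$
D_p(h_{p^j})=x^{-j}\big(D_p(w)+s_j\big)\in R\qquad\text{for all }j\geq 1.
$$
Passing to the limit in $\Ph$, we find $\sum_id_ix^i=-D_p(w)\in R$. This contradicts Theorem \ref{constr}(b).
\end{proof}

Theorems \ref{leaps} and \ref{fint} together prove Theorem \ref{B}.

\subsection{Discrete valuation rings and the role of the ground field}

We return to an arbitrary field $k$ of characteristic $p>0$.

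\begin{prop}\label{dvr}
Let $q>1$ be a power of $p$. There is a discrete valuation ring $V\supseteq k[x]$ with completion $k[|x|]$ such that
$$\IDer_k(V;m)=V\,\partial_x\quad\text{for }m<q,\qquad\qquad\IDer_k(V;m)=0\quad\text{for }m\ge q.$$
If $[k:k^p]=\infty$, then $V$ can be taken excellent.
\end{prop}

\begin{proof}
If $[k:k^p]=\infty$, we apply Theorem \ref{constr} to $P=k[x]$ and to the constant series $x^q$. A HS-derivation of length $m$ preserves $x^q$ if and only if $D_i(x)=0$ for all $i\geq 1$ with $iq\le m$, and the result follows.

For arbitrary $k$, choose $h_0,h_1\in\F_p[|x|]$ algebraically independent over $\F_p(x)$. They remain so over $k(x)$, because $k\otimes_{\F_p}\F_p[|x|]\to k[|x|]$ is injective. Put $h=h_0^p+xh_1^p$. Then $h$ and $h'=h_1^p$ are algebraically independent over $k(x)$. The ring $V=k(x,h^q)\cap k[|x|]$ is a discrete valuation ring with completion $k[|x|]$, so each $k$-derivation of $V$ is of the form $a\partial_x$ with $a\in V$.

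If $m<q$ and $a\in V$, the substitution $x\mapsto x+a\mu$ fixes $h^q$ modulo $\mu^{m+1}$. So it defines an $m$-integral of $a\partial_x$ on $V$. On the other hand, a $q$-integral $D$ of $a\partial_x$ satisfies $(ah')^q=D_q(h^q)\in V$. As $h'$ is transcendental over $k(x,h^q)$, this forces $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{dvr}, it only remains to consider an excellent regular local ring $R$ with a quasi-coefficient field $k$ such that $[k:k^p]<\infty$. The residue field of $R$ is formally \'etale over $k$, so a $p$-basis $\B$ of $k$ is a finite $p$-basis of it. An excellent local ring whose residue field has a finite $p$-basis is finite over its subring of $p$-th powers (\cite{Ku}). As $R$ is regular, $\B$ and a regular system of parameters then form a $p$-basis of $R$ over $R^p$, so $R$ has a $p$-basis over $k$. For a regular local ring with a $p$-basis over a quasi-coefficient field $k$, we have $\Der_k(R)=\IDer_k(R)$ (\cite[\S4]{Ti3}).
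\end{proof}

\begin{nota}
The dimension in the first part of Theorem \ref{B} is the least possible, because a discrete valuation ring $V$ with coefficient field $k$ has at most one leap. Indeed, write $\widehat V=k[|x|]$ and suppose that $D\in\HS_k(V;m)$ has $a=D_1(x)\ne0$. By Taylor's formula, $D_i$ is the sum of $a^i\partial_x^{(i)}$ and a $V$-linear combination of Hasse derivatives $\partial_x^{(j)}$ with $j<i$. So $\partial_x^{(1)},\dots,\partial_x^{(m)}$ map $\Frac V$, and hence $V$, into itself, and every $k$-derivation of $V$ is $m$-integrable. We do not know whether the dimension $4$ in the second part of Theorem \ref{B} can be lowered to $2$ or $3$.
\end{nota}

\end{document}
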